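# Microscopic modeling of gas-surface scattering: certified rate equations and the algebraic tail of the residence time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The molecular dynamics-rate equation (MD-RE) approach extrapolates short gas-surface simulations once the transition rates appear stationary. The error of this extrapolation has not been controlled. Starting from the many-body Langevin dynamics, we derive a rate equation with an exact remainder, assuming neither a Markovian adsorbate nor a spectral gap. For a thermal incident flux, the normalized adsorbed fraction deviates from the rate-equation solution by at most $(1+2/e)\,\delta$ at all times. Here $\delta$ is a squared distance of Hellinger type between the short-time ensemble and equilibrium. The bound is optimal up to its constant. An upper confidence limit for $\delta$ follows from short trajectories, and it is valid for any unbiased rare-event sampler, whatever its variance.

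We further show that stationary desorption rates do not exist when the van der Waals attraction is not cut off. If mean residence times are bounded, the adsorbed fraction ultimately decays as $(t_*/t)^{6/5}$. The time $t_*$ is obtained in closed form and is independent of the lattice dynamics.

*Keywords:* plasma-surface modeling, gas-surface interaction, molecular dynamics, rate equations, a posteriori error bounds, residence time, van der Waals potential

## 1. Introduction

Kinetic models of low-temperature plasmas need to know how many incident atoms a wall retains and when it releases them. Molecular dynamics (MD) answers the first question within tens of picoseconds. The second involves thermal desorption, which can be many orders of magnitude slower.

Filinov, Bonitz and Loffhagen [1, 2] bridged this gap for argon on Pt(111). They sorted the trajectories into trapped (T), quasi-trapped (Q) and continuum (C) states, extracted the transition rates, and froze them after an equilibration time. The resulting rate equations agreed with the MD data over the simulated 40 ps, and the authors concluded that the extension to longer times costs no accuracy. Their derivation relies on a Markov approximation and provides no error estimate outside the simulated interval. Here we supply such an estimate and determine where constant rates must fail.

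Three lines of earlier work bear on this problem. The first concerns mean values. Detailed balance expresses the desorption rate as a sticking probability times an equilibrium flux [3, 4]. Exact relations of the Kac and Hill type give mean passage times [5, 6]. Baudel *et al.* [7] bounded the bias of their quasi-stationary approximation, and Aristoff *et al.* [8] recently showed how such averages follow without bias from non-Markovian coarse states. These results do not determine the time dependence of a population.

The second line establishes exponential decay. Its tools are the spectral theory of reversible processes [9–11], recurrence conditions [12], and quasi-stationary distributions [13, 14]. Hirata *et al.* [15] and Peköz and Röllin [16] need no reversibility, and bound the error to first order by a distance between the return-time law and its equilibrium counterpart. Blassel [17] has obtained uniform-in-time coarse-graining bounds for killed processes with finitely many states. The gaps, prefactors and distances entering these results are not known for a thermostatted slab. Simulations therefore rely on heuristic or learned diagnostics [17, 18].

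The third line comes from computational statistics. Grosse *et al.* [19] bound the distance of a sampler from its target by running it backwards from exact target samples. Corenflos and Dau [20] obtain divergence bounds from random weights. These methods address the convergence of a sampler rather than escape kinetics.

The present work connects these directions. Our rate constant is a finite-time version of the detailed-balance rate [3, 4]. To our knowledge, the following three results are new.

1. The error of the rate equation is bounded at all times by a *squared* distance from equilibrium, with universal constants [equations (19) and (21)]. Quadratic errors are familiar for reversible dynamics and $L^2$ distances [9–11]. Our bound holds for inertial dynamics with degenerate noise. It uses a distance to which unequilibrated atoms contribute only in proportion to their number.
2. This distance has a finite-sample upper confidence limit that is computed from short trajectories [equation (27)].
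3. With a van der Waals tail, the residence time has an algebraic tail with a universal amplitude [equations (35) and (36)]. Constant rates can thus be accurate for all times in absolute terms, but not in relative terms.

Sections 2 and 3 define the model and collect the consequences of time reversal. Section 4 derives the rate equation, and section 5 bounds its error. Section 6 explains how the bound is obtained from MD data. The long-time limit is treated in section 7, and section 8 discusses the limitations.

## 2. Microscopic model

### 2.1. Gas-surface interaction and lattice dynamics

As in [1], one gas atom of mass $m$ interacts with a finite, laterally periodic slab:

$$H=\frac{\mathbf p^2}{2m}+\sum_j\frac{P_j^2}{2m_j}+\Phi(Q)+W(\mathbf r,Q).\tag{1}$$

The motion is Hamiltonian, apart from Langevin terms for the lattice momenta,

$$dP_j=-\partial_{Q_j}H\,dt-\gamma_jP_j\,dt+\sqrt{2\gamma_jm_j/\beta}\;dB_j,\qquad \beta=1/k_BT_s .\tag{2}$$

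Any of the friction constants $\gamma_j\ge0$ may vanish. We write $X_t$ for the complete phase-space point and $x^*$ for the point $x$ with all momenta reversed. Two assumptions are made throughout.

**(A1)** $H$ is bounded below, the dynamics is well defined for all times, and $e^{-\beta H}$ is integrable over the states with the gas atom below a height $z_c$.

**(A2)** For $z\ge z_c$ the interaction reduces to $W=V(z)$. Either $V=0$, which describes a potential with a cut-off as in [1], or $V=-C/z^n$ with $C>0$ and $n>2$.

We use a standard property of Langevin dynamics [21]. The measure $\mu(dx)\propto e^{-\beta H}dx$ is invariant, and in this stationary state the paths $(X_t)$ and $(X_{-t}^*)$ have the same distribution.

### 2.2. Surface states and incident beams

Above $z_c$ the normal energy $E_\perp=p_z^2/2m+V(z)$ is conserved. We define the surface region

$$D=\{z<z_c\}\cup\{z\ge z_c,\ E_\perp<0\},$$

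which is invariant under momentum reversal. The residence time $\zeta$ is the first exit time from $D$. An atom therefore leaves when it passes $z_c$ outwards with $E_\perp\ge0$. This is the criterion for a C state in [1], evaluated at $z_c$.

For $z\ge z_c$ the measure $\mu$ factorizes. We normalize it as $\beta e^{-\beta E_\perp}dz\,dp_z$ times the Boltzmann probability distribution of all other variables. Since $|p_z|\,dp_z/m=dE_\perp$, the stationary flux through $z_c$ in either direction is

$$\beta e^{-\beta E_\perp}\,dE_\perp,\qquad E_\perp>V(z_c).\tag{3}$$

The flux into $D$ is then a probability distribution $\nu$, namely the Knudsen flux onto an equilibrated slab. The quantity

$$K=\mu(D)<\infty\tag{4}$$

is the Henry constant, expressed as equilibrium population per incident flux. It has the dimension of time and requires only static sampling. We denote the normalized equilibrium distribution in $D$ by $\pi=\mu/K$.

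A general beam has the distribution $w\nu$, where $w\ge0$ is bounded and has mean one. This includes beams with arbitrarily narrow, nonzero widths in energy and angle. The adsorbed fraction is $S_w(t)=\mathbb P_w(\zeta>t)$. Up to the transit between $z_c$ and the surface, it is the sum $N_T+N_Q$ of [1]. For the thermal flux, $w=1$, we omit the index $w$.

## 3. Time reversal and the surviving ensemble

For functions on $D$ we introduce

$$\mathcal P_tf(x)=\mathbb E_x[f(X_t);\zeta>t],\qquad [f_1,f_2]=\int_D f_1(x^*)f_2(x)\,\mu(dx).$$

The bracket is symmetric. Reversing a stationary path that stays in $D$ during $[0,t]$ gives

$$[f_1,\mathcal P_tf_2]=[\mathcal P_tf_1,f_2].\tag{5}$$

In particular, $\mathcal P_t$ does not increase the norm $\|f\|=\int_D|f|\,d\mu$, because $[1,\mathcal P_t|f|]=[\mathcal P_t1,|f|]\le\|f\|$.

Next, consider the stationary state at one instant. To each atom in $D$ that entered at a finite time in the past, assign a number $F(\text{age},\text{entrance point},\text{present point})\ge0$. The total can be computed by following the entrance flux forwards, or by following the present points backwards. Hence

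$$\int_0^\infty\! dt\;\mathbb E_\nu[F(t,X_0,X_t);\zeta>t]=\int_D\mu(dx)\,\mathbb E_{x^*}[F(\zeta,X_\zeta^*,x);\zeta<\infty].\tag{6}$$

This is a form of Kac's identity [5, 6]. If $F$ depends on the age only, it reduces to

$$\mu(\zeta\le t)=\int_0^tS(u)\,du.\tag{7}$$

We now choose an observation window $0\le a<b$ of width $\Delta=b-a$. In practice, $a$ is of the order of the equilibration time. Let $U$ and $U'$ be independent times distributed uniformly in this window, and define

$$v(x)=\mathbb P_x(\zeta>U),\qquad g_w(x)=\frac1\Delta\,\mathbb E_x[w(X_\zeta^*);\,a<\zeta\le b].\tag{8}$$

Both functions involve only trajectories of length $b$. Inserting $F=\Delta^{-1}1_{(a,b]}(t)\,w(X_0)f(X_t)$ into (6) yields

$$\mathbb E_w[f(X_U);\zeta>U]=[g_w,f].\tag{9}$$

Thus $g_w(x^*)$ is the full phase-space density, relative to $\mu$, of the atoms surviving at time $U$. Its integral is $r_w=\mathbb P_w(\zeta>U)$.

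Finally, $\mathcal P_tv=\Delta^{-1}\int_{a+t}^{b+t}\mathbb P_x(\zeta>u)\,du$. Consequently,

$$\partial_t\mathcal P_tv=-\mathcal P_tg,\qquad 0\le \mathcal P_tv\le1,\qquad\int_0^\infty \mathcal P_tg\,dt\le1.\tag{10}$$

The last inequality says that an atom desorbs at most once. It will take the place of a mixing assumption.

## 4. Derivation of the rate equation from the Langevin dynamics

We consider the adsorbed fraction averaged over the window,

$$N_w(t)=\mathbb P_w(\zeta>U+U'+t)=[g_w,\mathcal P_tv].\tag{11}$$

Its initial value $s_w=N_w(0)$ is the sticking probability, which we take to be positive. By (5) and (7),

$$K'\equiv[v,v]=\mu(\zeta>U+U')=K-\mathbb E_\nu\min(\zeta,U+U'),$$

so that $K-2b\le K'\le K$. We define

$$k=s/K',\qquad k_w=s_w/K'.\tag{12}$$

The desorption rate $k$ follows from the Henry constant and from incident trajectories of length $2b$.

If the survivors were equilibrated, $g_w$ would be close to $k_wv$. We therefore introduce

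$$d_w=g_w-k_wv,\qquad h_w=g_w+k_wv,\qquad \delta_w=\frac1{s_w}\int_D\frac{d_w^2}{h_w}\,d\mu ,\tag{13}$$

with the convention $0/0=0$. The integral is known as the triangular discrimination [22]. The choice (12) ensures that $[d,v]=s-kK'=0$.

Let $q(t)=[d,\mathcal P_tv]=[v,\mathcal P_td]$. Equation (10) gives $(\partial_t+k)\mathcal P_tv=-\mathcal P_td$, and hence

$$\dot N_w+kN_w=-[d_w,\mathcal P_td]-k_wq,\qquad \dot q+kq=-[d,\mathcal P_td],\qquad q(0)=0.\tag{14}$$

Integrating both equations, we obtain

$$N_w(t)-s_we^{-kt}=-\int_0^te^{-ku}[d_w,\mathcal P_{t-u}d]\,du+k_w\int_0^tu\,e^{-ku}[d,\mathcal P_{t-u}d]\,du .\tag{15}$$

This relation is exact. Its left-hand side is the error of the rate equation $\dot N_w=-kN_w$. Each term on the right contains *two* residuals, as a result of the symmetry (5) and of $q(0)=0$.

## 5. Error of the rate equation model

### 5.1. Thermal incident flux

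Set $\varphi=|d|/h\le1$, so that $\int\varphi^2h\,d\mu=s\delta$. We apply $2\varphi(x^*)\varphi(X_t)\le\varphi(x^*)^2+\varphi(X_t)^2$ inside the bracket and then use (5):

$$|[d,\mathcal P_td]|\le\tfrac12[\varphi^2h,\mathcal P_th]+\tfrac12[h,\mathcal P_t(\varphi^2h)]=[\varphi^2h,\mathcal P_th].\tag{16}$$

Since $h=g+kv$, equation (10) implies for any function $c(u)$ and at every point of $D$

$$\int_0^t|c(u)|\,\mathcal P_{t-u}h\,du\le\sup|c|+k\int_0^\infty|c(u)|\,du.\tag{17}$$

We need three cases. The right-hand side of (17) equals

$$1+\tfrac2e\ \text{ for }c=(1-ku)e^{-ku},\qquad 1+\tfrac1e\ \text{ for }c=ku\,e^{-ku},\qquad 2\ \text{ for }c=e^{-ku}.\tag{18}$$

For $w=1$ the two terms in (15) combine to $-\int_0^t(1-ku)e^{-ku}[d,\mathcal P_{t-u}d]\,du$. Equations (16)–(18) then give our central result. *Under (A1) and (A2), for every window,*

$$\boxed{\ \sup_{t\ge0}\left|\frac{N(t)}{s}-e^{-kt}\right|\le\Big(1+\frac2e\Big)\,\delta\ }\tag{19}$$

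The left-hand side concerns the entire future, whereas $\delta$ is determined by the dynamics up to time $2b$. Not even ergodicity has been used.

### 5.2. Arbitrary incidence conditions

For a general beam we need the pointwise inequality

$$\theta\,|d_w|\le\frac{d_w^2}{h_w}+2k_wv\,\theta^2,\qquad0\le\theta\le1.\tag{20}$$

To verify it, put $\psi=|d_w|/h_w$. For $\theta\le\psi$ the first term on the right suffices. For $\theta>\psi$ we have

$$(\theta-\psi)|d_w|\le\theta(1-\psi)|d_w|=2\theta\psi\min(g_w,k_wv)\le2k_wv\,\theta^2 .$$

We use (20) at the point $x^*$ with $\theta=\varphi(X_t)$, multiply by $h(X_t)$ and average. Since $[v,\mathcal P_t(\varphi^2h)]=[\mathcal P_tv,\varphi^2h]\le s\delta$, this gives

$$|[d_w,\mathcal P_td]|\le[d_w^2/h_w,\mathcal P_th]+2k_ws\delta .$$

Now note that $k_ws=ks_w$. By (17) and (18), the first term of (15) is at most $2s_w\delta_w+2s_w\delta$ in magnitude. By (16)–(18), the second is at most $(1+1/e)s_w\delta$. Therefore, *for every beam,*

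$$\boxed{\ \sup_{t\ge0}\left|\frac{N_w(t)}{s_w}-e^{-kt}\right|\le2\delta_w+\Big(3+\frac1e\Big)\,\delta\ }\tag{21}$$

The constants do not depend on the beam, and neither does the rate $k$. This quantifies the observation of [1] that the residence time is insensitive to the incidence conditions.

The window average is easily removed. For $t\ge2b$, monotonicity gives $N_w(t-2a)\le S_w(t)\le N_w(t-2b)$. Hence $|S_w(t)/s_w-e^{-k(t-a-b)}|$ exceeds the bounds (19) and (21) by at most $k\Delta$. The triangle inequality then bounds the error of any other explicit extrapolation, including the two-exponential solution of [1].

### 5.3. State populations and a time-dependent influx

Finer quantities obey first-order bounds, similar in spirit to those of [15, 16]. Let $\kappa_w=\|d_w\|/s_w$. The Cauchy–Schwarz inequality gives $\kappa_w^2\le\delta_w(r_w+k_wK)/s_w$, which is about $2\delta_w$.

By (5) and (9), the surviving ensemble at time $U+t$ has the density $(\mathcal P_tg_w)(x^*)$. Moreover,

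$$\mathcal P_tg_w-k_we^{-kt}v=\mathcal P_td_w-k_w\int_0^te^{-ku}\,\mathcal P_{t-u}d\;du .$$

The norm of the right-hand side is at most $s_w(\kappa_w+\kappa)$. Let $A\subset D$ be any class of states that is invariant under momentum reversal, such as the T or the Q states. Its population $N_A$ at time $U+t$ satisfies

$$\Big|N_A(t)-k_we^{-kt}\int_Av\,d\mu\Big|\le s_w(\kappa_w+\kappa).\tag{22}$$

The desorption flux is $J_w=-\dot N_w=[d_w,\mathcal P_tg]+k_wN$. By (10), $\int_0^\infty|[d_w,\mathcal P_tg]|\,dt\le\|d_w\|$. For $w=1$ this reads $\int_0^\infty|\dot N+kN|\,dt\le\|d\|$, which implies $\int_0^\infty|N-se^{-kt}|\,dt\le\|d\|/k$. Together these estimates give

$$\int_0^\infty\big|J_w(t)-ks_we^{-kt}\big|\,dt\le s_w(\kappa_w+\kappa).\tag{23}$$

At low coverage, an influx $I(t)$ from the plasma produces the flux $I*J_w$ of desorbing atoms, apart from the delay $U+U'$. The rate equation with the source term $s_wI(t)$ therefore predicts this flux to within $s_w(\kappa_w+\kappa)\sup I$, for every waveform and duration.

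### 5.4. Test of the bound

We first check that $\delta_w$ is small when the adsorbate thermalizes. Up to momentum reversal, $f=Kg_w/r_w$ is the normalized density of the survivors relative to $\pi$. The function $(A-B)^2/(A+B)$ has Lipschitz constant 3 in $B$. In addition, $\int(1-v)\,d\mu\le b$ by (7), and $0\le k_wK-s_w\le2k_wb$. Replacing $k_wv$ by $r_w/K$ in (13) thus gives

$$\Big|s_w\delta_w-r_w\int\frac{(f-1)^2}{f+1}\,d\pi\Big|\le3(r_w-s_w)+9k_wb .\tag{24}$$

The integral lies between the squared Hellinger distance $\int(\sqrt f-1)^2d\pi$ and twice that value. It exceeds neither $\int|f-1|\,d\pi$ nor $\int(f-1)^2d\pi$. Hence $\delta_w$ is small if the survivors are thermalized at time $U$, few of them leave before $U+U'$, and $b\ll K$. This is the quasi-equilibrium regime envisaged in [1].

To test the sharpness, consider a surface of isolated patches, each with its own desorption rate $\lambda(x)$. Equations (5) and (6) hold with $x^*=x$, $\mathcal P_t=e^{-\lambda t}$ and $\nu=\lambda\mu$. Here

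$$g=\lambda v,\qquad N=\int\lambda v^2e^{-\lambda t}d\mu,\qquad s\delta=\int v\,\frac{(\lambda-k)^2}{\lambda+k}\,d\mu .$$

Using $\int v^2(\lambda+k)\,d\mu=2s$, we find

$$\int_0^\infty ke^{-kt}\big(se^{-kt}-N\big)\,dt=\frac14\int v^2\frac{(\lambda-k)^2}{\lambda+k}\,d\mu\ \ge\ \frac{s\delta}{4}\,e^{-\lambda_{\max}b}.\tag{25}$$

In the limit $\lambda_{\max}b\to0$, the true error of *every* such surface lies between $0.25\,\delta$ and $1.74\,\delta$. For dynamics obeying (5) and (6), only the constant in (19) can therefore be improved.

The same model shows that a plateau of the rates is not a sufficient test. Let two patches receive equal fluxes, with $\lambda_2\ll\lambda_1\ll1/b$. A short run finds the stationary rate $\approx\lambda_1/2$. The extrapolation then predicts an empty surface at times when half of the atoms remain. The value $\delta\approx2/3$ reveals this failure.

## 6. Reconstruction of the error bound from MD simulations

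### 6.1. Upper confidence limit

Equation (13) contains a density in a space of very high dimension, which cannot be obtained from a histogram. According to (8), however, its value at a given point can be estimated by launching trajectories from that point. Running backwards from equilibrium samples is the idea of [19]. The remaining difficulty is that rare-event estimators may have large and unknown variances. We avoid it by averaging a bounded quantity, a device known from distribution testing [23].

The identity $(A-B)^2/(A+B)=A+B-4AB/(A+B)$ turns (13) into

$$s_w\delta_w=r_w+k_w\int v\,d\mu-4k_wK\int y(g_w,v)\,d\pi,\qquad y(g,v)=\frac{gv}{g+k_wv}.\tag{26}$$

The function $y$ is a multiple of the harmonic mean of $g$ and $k_wv$. It is therefore jointly concave and nondecreasing, and $0\le y\le v$. This suggests the following procedure.

1. Determine $r_w$, $s_w$, $K$ and $K'$ from incident trajectories and static sampling.
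2. Draw $M$ independent points $x_i$ from $\pi$.
3. Independently at each point, compute estimates $\hat g_i\ge0$ and $\hat v_i\in[0,1]$ whose means do not exceed $g_w(x_i)$ and $v(x_i)$. Direct MD, importance sampling and unbiased multilevel splitting [24] all qualify.
4. Form the average $\bar Y=M^{-1}\sum_iy(\hat g_i,\hat v_i)$.

Jensen's inequality and monotonicity give $\mathbb E\bar Y\le\int y(g_w,v)\,d\pi$. For independent variables in $[0,1]$, Hoeffding's inequality [25] states that $\mathbb P(\bar Y-\mathbb E\bar Y\ge\xi)\le e^{-2M\xi^2}$. We insert this into (26) and use $\int v\,d\mu\le K$. Then, *with probability at least $1-\eta$,*

$$\boxed{\ \delta_w\le\frac{r_w}{s_w}+\frac K{K'}\left(1-4\bar Y+\sqrt{\frac{8\ln(1/\eta)}{M}}\right)\ }\tag{27}$$

In quasi-equilibrium both ratios are close to one, and an accurate sampler gives $\bar Y\approx1/2$. The statistical term is independent of the slab size, the temperature and the residence time. For $M=10^5$ and $\eta=0.05$ it is below $0.016$. A poor sampler weakens the bound but cannot invalidate it.

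The uncertainty of step 1 is included by maximizing (27) over the confidence intervals of its inputs and adding the failure probabilities. Using an estimate $\hat k$ in place of $k$ adds at most $|\ln(\hat k/k)|/e$ to (19) and (21).

### 6.2. Efficiency

Let $\hat g$ be unbiased, and let $\hat v$ be the survival indicator of one independent trajectory. Then $\mathbb Ey(\hat g,\hat v)\ge\mathbb Ey(\hat g,1)-(1-v)$ and $y(g_w,v)\le y(g_w,1)$. Furthermore,

$$y(g_w,1)-\mathbb Ey(\hat g,1)=\mathbb E\,\frac{k_w(\hat g-g_w)^2}{(g_w+k_w)^2(\hat g+k_w)}\le\frac{\operatorname{Var}\hat g}{4k_wg_w},$$

and the left-hand side is also at most one. Apart from the square-root term, the mean of the bound (27) thus exceeds $\delta_w$ by at most

$$\frac{5b}{K'}+\frac1{s_w}\int\min\Big(4k_w,\ \frac{\operatorname{Var}\hat g}{g_w}\Big)\,d\mu .\tag{28}$$

For a relative standard deviation $\sigma$, the second term is at most $\sigma^2r_w/s_w$. A sampler with 10% noise therefore costs only about 1% in $\delta_w$. This is the practical gain of the quadratic estimate.

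An explicit sampler shows that the Arrhenius factor need not enter the cost. The generator $L$ of the dynamics satisfies $Le^{\beta H}=Ge^{\beta H}$ with $G=\sum_j\gamma_j$. The associated Doob transform, a standard change of measure, reverses the sign of the friction in (2). Along such trajectories,

$$\hat g=\Delta^{-1}\,w(X^*_\zeta)\,1_{(a,b]}(\zeta)\,\exp\big\{G\zeta-\beta[H(X_\zeta)-H(x)]\big\}\tag{29}$$

is unbiased. At the exit, $H\ge\min\Phi=\min H+E_0$, which defines the well depth $E_0$. If $\beta(H(x)-\min H)\le\ell$, it follows that $\hat g\le B=\Delta^{-1}e^{Gb+\ell-\beta E_0}\sup w$. The average of $n_r$ runs then has $\operatorname{Var}\hat g/g_w\le B/n_r$. Hence the second term of (28) is at most

$$\frac K{K'}\left[4\,\pi\big(\beta(H-\min H)>\ell\big)+\frac{e^{Gb+\ell}\sup w}{n_r\,\Delta\;k_we^{\beta E_0}}\right].\tag{30}$$

Only the pre-exponential factor $k_we^{\beta E_0}$ appears here, whereas direct MD needs about $1/(k\Delta)$ runs for each desorption event it observes. The factor $e^{Gb+\ell}$ grows rapidly with the slab size, however. For large slabs, (29) is only a proof of principle, and a splitting method is the natural choice.

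## 7. Long-time limit for a van der Waals potential

### 7.1. Algebraic decay of the adsorbed fraction

We now take $V=-C/z^n$. An atom that passes $z_c$ outwards with $E_\perp=-\varepsilon<0$ turns at $Z=(C/\varepsilon)^{1/n}$. It returns after the flight time

$$\tau(\varepsilon)=\sqrt{\frac{2m}{\varepsilon}}\;Z\int_{z_c/Z}^1\frac{d\xi}{\sqrt{\xi^{-n}-1}} .\tag{31}$$

This function decreases from infinity to zero on $0<\varepsilon<|V(z_c)|$, and we denote its inverse by $\varepsilon(t)$. Diverging orbital periods are known to produce power-law lifetimes in celestial mechanics [26]. In the present problem, the equilibrium flux (3) also fixes the amplitude. The stationary number of flights longer than $t$, per incident atom, is exactly

$$\Lambda(t)=\int_0^{\varepsilon(t)}\beta e^{\beta\varepsilon}\,d\varepsilon=e^{\beta\varepsilon(t)}-1 .\tag{32}$$

We need one further assumption, which is implicit in any rate-equation picture.

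**(A3)** The mean remaining residence time is bounded by some $\bar R<\infty$ in two situations. The first is an atom drawn from equilibrium in $z<z_c$. The second is an atom returning to $z_c$ with any given $\varepsilon$, all other variables being thermal.

In particular, $\zeta<\infty$ almost everywhere. We choose $F=w(X_0)\,\mathbb P_x(\zeta>t)$ in (6), where $x$ is the present point, and obtain

$$\int_t^\infty S_w(u)\,du=\int_D\omega(x)\,\mathbb P_x(\zeta>t)\,\mu(dx),\qquad\omega(x)=\mathbb E_{x^*}[w(X_\zeta^*)]\le\sup w .\tag{33}$$

An atom in flight is specified by $\varepsilon$ and by its remaining flight time $u\in(0,\tau)$, with $dz\,dp_z=d\varepsilon\,du$. Its weight is $\beta e^{\beta\varepsilon}d\varepsilon\,du$. By (A2), the other variables remain thermal during the flight. We split the integral in (33) into three parts.

*Flights with $u>t$.* These atoms survive with certainty. The thermal average of $\omega$ is independent of $u$. It equals $A_w(\varepsilon)$, the mean of $w(X_\zeta^*)$ for an atom that returns with binding energy $\varepsilon$. The contribution is

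$$\int(\tau-t)_+\,A_w\,\beta e^{\beta\varepsilon}d\varepsilon=\int_t^\infty\Lambda_w(u)\,du,\qquad\Lambda_w(t)=\int_0^{\varepsilon(t)}A_w(\varepsilon)\,\beta e^{\beta\varepsilon}d\varepsilon .\tag{34}$$

For $w=1$ we have $A_w=1$ and $\Lambda_w=\Lambda$.

*Flights with $u\le t$.* Let $R$ be the residence time after the return. Its distribution does not depend on $u$. Survival requires $u\le t<u+R$, and the set of such $u$ in $(0,\tau)$ has length at most $\tau R/t$. Indeed, the length is at most $\min(\tau,R)$, which suffices if $\max(\tau,R)\ge t$. Otherwise it equals $(\tau+R-t)_+$, and $(t-\tau)(t-R)\ge0$ gives the claim. By (A3), this part contributes at most $\mu(D\cap\{z\ge z_c\})\,\bar R\sup w/t$.

*Atoms below $z_c$.* By (A3) and Markov's inequality, these contribute at most $\mu(z<z_c)\,\bar R\sup w/t$.

Adding the three parts, we find that *under (A1)–(A3), for all $t>0$,*

$$\boxed{\ 0\le\int_t^\infty\big[S_w(u)-\Lambda_w(u)\big]\,du\le\frac{c_w}{t},\qquad c_w=K\bar R\,\sup w\ }\tag{35}$$

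Both $S_w$ and $\Lambda_w$ are nonincreasing. Applying (35) at the ends of the intervals $[t,(1+\theta)t]$ and $[(1-\theta)t,t]$, with $0<\theta<1$, gives

$$\Lambda_w\big((1+\theta)t\big)-\frac{c_w}{\theta t^2}\le S_w(t)\le\Lambda_w\big((1-\theta)t\big)+\frac{c_w}{\theta(1-\theta)t^2}.$$

For $\varepsilon\to0$ the integral in (31) tends to $\sqrt\pi\,\Gamma(\frac12+\frac1n)/\Gamma(\frac1n)$. Hence $\Lambda\sim\beta\varepsilon(t)$ decays with the exponent $2n/(n+2)<2$, and the terms in $t^{-2}$ are negligible. Letting first $t\to\infty$ and then $\theta\to0$, we arrive at

$$\boxed{\ S(t)\sim\Big(\frac{t_*}{t}\Big)^{\frac{2n}{n+2}},\qquad t_*=\sqrt{2\pi m\beta}\;(\beta C)^{1/n}\,\frac{\Gamma(\frac12+\frac1n)}{\Gamma(\frac1n)}\ }\tag{36}$$

For a general beam, $S_w/S\to A_w(0^+)$ whenever this limit exists. The thermal law (36) is independent of the well depth, the corrugation, the phonon spectrum and the thermostat.

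It follows that the desorption rate $-\dot S/S$, averaged over $[t,2t]$, behaves as $2n\ln2/[(n+2)t]$ and tends to zero. In the rate equations of [1], this quantity is the population-weighted mean of the rates for T→C and Q→C. These two rates therefore cannot both have positive limits. More generally, no finite system of linear rate equations with constant coefficients reproduces (36).

Assumption (A3) is needed only for the upper bound. The lower bound in (35) holds as soon as almost every atom eventually leaves. For the thermal flux it already excludes exponential decay and makes the variance of $\zeta$ infinite.

### 7.2. Argon on Pt(111)

For a semi-infinite crystal, $n=3$ and the exponent is $6/5$. We sum the pair attraction used in [1], with $C_6=64.92$ eV Å$^6$, over a half-space of density $\rho=0.0662$ Å$^{-3}$. This gives $C=\pi\rho C_6/6=2.25$ eV Å$^3$.

Table 1 lists the resulting $t_*$. It also shows the late time $t_\times$ at which (36) equals $e^{-t/t^R}$, where $t^R$ is the residence time reported in [1]. This intersection of two asymptotic forms is only an indication of the crossover.

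**Table 1.** Time scales for Ar on Pt(111). The value of $t^R$ at 80 K is the Arrhenius extrapolation given in [1].

| $T_s$ (K) | $t_*$ (ps) | $t^R$ (ps) | $t_\times$ (ns) |
|---|---|---|---|
| 80 | 5.6 | ≈ 11 000 | ≈ 130 |
| 190 | 2.7 | ≈ 175 | ≈ 1.3 |
| 300 | 1.9 | ≈ 50 | ≈ 0.3 |

At room temperature, the two forms cross after about six residence times. The simulations of [1] cut the interaction off at about 10 Å, so they do not contain these long flights. For a thin slab, or at distances where retardation matters, one has $n=4$ and the exponent becomes $4/3$.

## 8. Conclusion

We have derived the long-time rate equation of the MD-RE approach from the full Langevin dynamics, together with an exact remainder. Equations (19), (21) and (27) replace the inspection of a plateau by a confidence bound that holds at all later times and requires only short trajectories. Equation (36) gives the law that replaces exponential decay when the van der Waals attraction is retained.

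Several limitations remain. First, this work is analytical, and $\delta$ has not been evaluated for Ar on Pt(111). The bound (27) is valid for every admissible sampler, but we have not proved that a tight value can be obtained cheaply for a slab of several hundred atoms.

Second, the bounds refer to the classical model (1), (2) with exact equilibrium sampling. Errors of the force field and of the time step are separate.

Third, the tail law assumes that atom and lattice decouple above $z_c$. Its upper bound also uses (A3), which we have not derived for a specific potential. In an experiment, gas-phase collisions and quantum threshold effects will eventually cut the tail off.

Finally, the theory is linear in the coverage and contains one slow mode. On a surface with several long-lived states of different lifetimes, it reports a large $\delta$. Certified rate equations for such surfaces, and for interacting adsorbates, remain to be developed.

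## References

[1] Filinov A, Bonitz M and Loffhagen D 2018 *Plasma Sources Sci. Technol.* **27** 064003 (arXiv:1802.03466)

[2] Filinov A, Bonitz M and Loffhagen D 2018 *Plasma Sources Sci. Technol.* **27** 064002

[3] Chandler D 1978 *J. Chem. Phys.* **68** 2959

[4] Grimmelmann E K, Tully J C and Helfand E 1981 *J. Chem. Phys.* **74** 5300

[5] Kac M 1947 *Bull. Am. Math. Soc.* **53** 1002

[6] Lelièvre T, Ramil M and Reygner J 2022 Estimation of statistics of transitions and Hill relation for Langevin dynamics, arXiv:2206.13264

[7] Baudel M, Guyader A and Lelièvre T 2020 On the Hill relation and the mean reaction time for metastable processes, arXiv:2008.09790

[8] Aristoff D, Webber R J and Zuckerman D M 2026 Markov state models revisited: principles and algorithms for unbiased observables, arXiv:2607.19452

[9] Aldous D J and Brown M 1992 Inequalities for rare events in time-reversible Markov chains I, *IMS Lecture Notes Monogr. Ser.* **22** 1

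[10] Berestycki N, Hermon J and Teyssier L 2026 Stationary hitting times on vertex-transitive graphs, arXiv:2601.03864

[11] Djurdjevac N, Sarich M and Schütte C 2012 *Multiscale Model. Simul.* **10** 61

[12] Fernandez R, Manzo F, Nardi F R and Scoppola E 2014 Asymptotically exponential hitting times and metastability: a pathwise approach without reversibility, arXiv:1406.2637

[13] Le Bris C, Lelièvre T, Luskin M and Perez D 2012 *Monte Carlo Methods Appl.* **18** 119

[14] Lelièvre T, Ramil M and Reygner J 2022 *Stoch. Process. Appl.* **144** 173

[15] Hirata M, Saussol B and Vaienti S 1999 *Commun. Math. Phys.* **206** 33

[16] Peköz E A and Röllin A 2011 *Ann. Probab.* **39** 587

[17] Blassel N 2026 Learning on-the-fly quasi-stationarity diagnostics from low-dimensional surrogates, arXiv:2610.36078

[18] Binder A, Lelièvre T and Simpson G 2015 *J. Comput. Phys.* **284** 595

[19] Grosse R B, Ancha S and Roy D M 2016 Measuring the reliability of MCMC inference with bidirectional Monte Carlo, arXiv:1606.02275

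[20] Corenflos A and Dau H-D 2025 General coupling-based f-divergence diagnostics for Markov chain Monte Carlo, arXiv:2510.07559

[21] Lelièvre T, Rousset M and Stoltz G 2010 *Free Energy Computations: A Mathematical Perspective* (London: Imperial College Press) ch 2

[22] Topsøe F 2000 *IEEE Trans. Inf. Theory* **46** 1602

[23] Canonne C and Rubinfeld R 2014 Testing probability distributions underlying aggregated data, *Proc. ICALP 2014*

[24] Bréhier C-E, Gazeau M, Goudenège L, Lelièvre T and Rousset M 2016 *Ann. Appl. Probab.* **26** 3559

[25] Hoeffding W 1963 *J. Am. Stat. Assoc.* **58** 13

[26] Shevchenko I I 2010 *Phys. Rev. E* **81** 066216
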